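\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Re{\mathrm{Re}}
\def\ord{\operatorname{ord}}
\def\d{\mathrm{d}}
\def\fO{\mathfrak{O}}
\def\fc{\mathfrak{c}}
\def\ff{\mathfrak{f}}
\def\fm{\mathfrak{m}}
\def\cA{\mathcal{A}}
\def\cZ{\mathcal{Z}}
\def\sD{\mathscr{D}}
\def\bh{\mathbf{h}}
\def\bL{\mathbf{L}}
\def\us{\underline{s}}
\def\odd{\mathrm{odd}}
\def\even{\mathrm{even}}

\title[The Shintani zeta functions of symmetric matrices]{The Shintani zeta functions of symmetric matrices: an explicit formula with wild ramification}
\author{Claude}
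\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Tsuzuki and Wakatsuki gave an explicit formula for the Shintani double zeta function of a number field, with no condition at the places above $2$. We extend it from binary forms to symmetric matrices of every size $n$, again over any number field and with any ramification. The half-integral and intermediate lattices are treated as well. Up to a sign and Dedekind zeta factors, the zeta function in $n$ variables is a single product of two series of types $A_{n-1}$ and $A_n$. These are quadratic Weyl group multiple Dirichlet series from which no finite place has to be removed, and the main step is the construction of their dyadic factors. As applications we obtain functional equations under $S_{n+1}$, a reflection formula, and a short list of possible poles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
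\tableofcontents

\section{Introduction}

Shintani \cite{Shintani} attached Dirichlet series in two variables to the action of triangular matrices on binary quadratic forms. For half-integral symmetric matrices they were computed by Ibukiyama and Saito \cite{IS} and by Taniguchi \cite{Taniguchi}. Their relation to metaplectic Eisenstein series and to the Weyl group multiple Dirichlet series (WMDS) of type $A_2$ is studied in \cite{DG,Wen}. For integral symmetric matrices, Kim, Tsuzuki and Wakatsuki \cite[Theorem 4.3]{KTW} proved that
\begin{equation}\label{eq:KTW}
\tilde\xi^S(\us,\omega_S)=\zeta_F^S(s_1)\,\zeta_F^S(2s_1+2s_2-1)\sum_{\chi^2=1,\ \chi_S=\omega_S}\frac{L^S(s_2,\chi)}{L^S(2s_1+s_2,\chi)\,N(\ff_\chi^S)^{s_1}}.
\end{equation}
Here $F$ is any number field and $S$ is any finite set of places containing the infinite ones. Thus the wildly ramified characters are accounted for exactly. By contrast, the general theory of quadratic WMDS \cite{BBCFH,CG} begins by removing a set of places which contains the dyadic ones and is large enough to kill the class group.

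In this paper we prove such a formula for symmetric matrices of any size, with the same freedom in $F$ and $S$. We describe it here for $F=\Q$ and for integral matrices. Let $V$ be the space of symmetric matrices of size $n$. The group
\[
G:=\GL(1)\times\{h\in\GL(n)\mid h\text{ is lower triangular},\ h_{11}=1\}
\]
acts on $V$ by $(a,h)\cdot x=ahx\,{}^t\!h$. The basic relative invariants are the signed corner minors
\[
P_i(x):=(-1)^{\lfloor i/2\rfloor}\det(x_{jk})_{1\le j,k\le i}\qquad(1\le i\le n),
\]
and $V^0:=\{P_1\cdots P_n\ne0\}$ is the open orbit. Let $S\ni\infty$ be a finite set of places, $\Z_S$ the ring of $S$-integers, and $\Gamma_S=G(\Z_S)$. Let $\omega=(\omega_1,\dots,\omega_n)$ be real characters of $\Q_S^\times$ with $\omega_1\omega_3\omega_5\cdots=1$. This condition says that $\prod_i\omega_i(P_i(x))$ is $G(\Q_S)$-invariant. Set
\[
\tilde\xi_n^S(\us,\omega):=2^{(n-1)(1-|S|)}\sum_{x\in\Gamma_S\backslash (V(\Z_S)\cap V^0(\Q))}\frac1{\#\Gamma_{S,x}}\prod_{i=1}^n\frac{\omega_i(P_i(x))}{|P_i(x)|_S^{s_i}}.
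\]
For $n=2$ this is the left side of \eqref{eq:KTW}.

For every prime $p$, including $p=2$, we construct a rational function $W_{r,p}$ of $p^{-s_1},\dots,p^{-s_r}$, which depends on real characters $\chi_r,\chi_{r-2},\dots$ of $\Q_p^\times$. The recursion \eqref{eq:rec} expresses it as a sum of $r(r-2)(r-4)\cdots$ explicit terms. Put
\[
\cZ_r^S(\us,\omega):=\sum_{\chi}\prod_{p\notin S}W_{r,p}(s_1,\dots,s_r;\chi_p).
\]
Here $\chi=(\chi_r,\chi_{r-2},\dots)$ runs over the tuples of real Dirichlet characters with $\chi_{j,S}=\omega_j$, and their product is required to be trivial when $r$ is odd. Put $s_{ij}:=s_i+\dots+s_j-\frac{j-i}2$, and identify real characters of $\Q_S^\times$ with square classes by the Hilbert symbol $(\ ,\ )_S$. Our main result, Theorem \ref{thm:global}, then reads as follows.

\begin{thm}\label{thm:main}
For all $n\ge1$, $S$ and $\omega$, and for $\Re(s_1),\dots,\Re(s_n)>1$,
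\[
\tilde\xi_n^S(\us,\omega)=\prod_{\substack{i<j\\ i\ \odd,\ j\ \even}}(\omega_i,\omega_j)_S\times\frac{\cZ_{n-1}^S(\us,\omega)\,\cZ_n^S(\us,\omega)}{\prod_{1\le i\le j<n}\zeta^S(2s_{ij})}.
\]
\end{thm}

The case $n=2$ is \eqref{eq:KTW}. There the factor $\zeta^S(s_1)$ is $\cZ_1^S$; see Remark \ref{rem:examples}, which also writes out the case $n=3$. Theorem \ref{thm:global} holds over any number field. It also allows the off-diagonal entries to have denominator $\fc$, for any ideal $\fc$ dividing $2$. One case is less explicit than the others. If $0<\ord_v\fc<\ord_v2$, which requires $2$ to ramify in $F$, then the factor of even rank at $v$ is characterized uniquely by linear equations, but we give no closed recursion for it.

We give three applications. First, $\prod_{i\le j\le r}(s_{ij}-1)\,\cZ_r^S$ is entire, and $\cZ_r^S$ has explicit functional equations under the symmetric group $S_{r+1}$ (Theorem \ref{thm:funct}). If $F$ is totally imaginary and $S$ consists of the infinite places, these equations are scalar. Second, a reflection formula exchanges $\fc$ and $2\fc^{-1}$ (Corollary \ref{cor:refl}). In rank two it explains the exchange of $s_1$ and $s_2$ between \eqref{eq:KTW} and the formula of \cite{IS}. Third, the series $D_m(s,\omega_S)$ of \cite{KTW}, which occurs in the trace formula for $\mathrm{Sp}(m)$, has no poles outside $\{1,\frac{m+1}2\}$ for any number field and any $m\neq2$ (Corollary \ref{cor:Dm}).

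We should relate this to earlier work. Zeta functions built from corner minors go back to F.~Sato \cite{Sato}. Ternary forms over $\Q$ were considered by Lim \cite{Lim}, and Wen \cite{Wen} obtained an $A_3$-WMDS from Bhargava cubes. The appearance of two metaplectic factors is suggested by a conjecture of Jacquet \cite{Jacquet}, and by the formula of Chinta and Offen \cite{CO} for an orthogonal period on $\GL(3)$. At odd places, $W_r$ is a rearrangement of the $p$-part of Chinta and Gunnells (Remark \ref{rem:CG}). We also borrow several techniques: the reduction to binary forms from \cite{Hironaka}, the determination of a $p$-part by its functional equations from \cite{CFG}, Poisson summation on square classes from \cite{KTW,OD}, and the continuation argument from \cite{BBCFH,CG}. The drop in rank by two at a pole, which lies behind \eqref{eq:rec}, is studied for the usual quadratic WMDS in \cite{DIPP}.

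The new difficulty is at the dyadic places, where quadratic characters can have large conductors. We do not construct $W_r$ by averaging over the Weyl group. Instead we use an uncertainty principle for the Hilbert symbol to prove a uniqueness statement which is valid for tensor products (Lemma \ref{lem:rigid}). It forces a certain integral over half-integral matrices to be a tensor square, and $W_r$ is obtained from the square root.

The paper is organized as follows. Section \ref{sec:prelim} collects facts on square classes and on $(G,V)$. Section \ref{sec:local} constructs $W_r$ and computes the local zeta integral at every finite place. Section \ref{sec:global} proves the global formula and gives the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
Let $F$ be a number field, and let $S$ be a finite set of places containing the infinite ones. For a place $v$, put $\cA_v:=F_v^\times/(F_v^\times)^2$. This group has order $4/|2|_v$, and the Hilbert symbol $(\ ,\ )_v$ identifies it with its dual. Put $\cA_S:=\prod_{v\in S}\cA_v$ and $\cA_F:=F^\times/(F^\times)^2$. We identify $\cA_F$ with the group of real idele class characters. For finite $v$, we write $\fO_v$, $\pi_v$, $q_v$ for the ring of integers, a prime element and the order of the residue field, and we put $e_v:=\ord_v2$. The index $v$ is dropped in local arguments. The indicator of a condition $C$ is written $1[C]$.

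\subsection{Square classes (Local)}
Let $v$ be finite. For $a\in\cA$, let $f(a)$ be the conductor exponent of the character $(a,\cdot)$. Put $\theta_a:=(a,\pi)$ if $f(a)=0$ and $\theta_a:=0$ otherwise, so that $L(s,a)=(1-\theta_aq^{-s})^{-1}$. Let $\cA(m):=\{a\mid f(a)\le m\}$. We use the following standard facts; see \cite[\S63]{OM}. The values of $f$ are $0,2,\dots,2e$ and $2e+1$. For $0\le c\le e$,
\begin{equation}\label{eq:filt}
\#\cA(2c)=2q^c,\qquad \cA(2c)^\perp=\cA(2e-2c)=\text{the image of }\fO^\times\cap(1+\pi^{2c}\fO).
\end{equation}
With $y=q^{1/2-s}$, put
\[
g(y,a):=y^{-f(a)}\frac{L(s,a)}{L(1-s,a)}=y^{-f(a)}\,\frac{1-\theta_aq^{-1/2}y^{-1}}{1-\theta_aq^{-1/2}y}.
\]

\begin{lem}\label{lem:kernel}
For $t\in\cA$,
\[
\frac{y^{2e}}{\#\cA}\sum_{a\in\cA}(a,t)\,g(y,a)=\frac{1-y^{-2}}{2(1-q^{-1}y^2)}\;g(q^{-1/2}y,t)^{-1}.
\]
\end{lem}
\begin{proof}
Put $x=q^{-1/2}y$, and split twice the left side according to the value of $f(a)$, using \eqref{eq:filt}. If $f(t)=2e+1$, only $f(a)=0$ contributes, and it gives $x^{2e+1}(1-y^{-2})/(1-x^2)$.

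Let $f(t)=2d$. Then $f(a)=0$ gives $(1-q^{-1})x^{2e}/(1-x^2)$, and $f(a)=2b$ with $1\le b\le e-d$ gives $(1-q^{-1})x^{2e-2b}$. The sum of these is $(1-q^{-1})x^{2d}/(1-x^2)$. There is one more nonzero term. For $d>0$ it is $-x^{2d}y^{-2}$, from $b=e-d+1$. For $d=0$ it is $\theta_ty^{-1}$, from $f(a)=2e+1$. In each case the total is twice the right side.
\end{proof}

\subsection{Square classes (Global)}
For a function $\phi_v$ on $\cA_v$, put $\hat\phi_v(a):=(\#\cA_v)^{-1/2}\sum_t(a,t)_v\phi_v(t)$. By class field theory, $\cA_F$ is discrete and cocompact in $\A^\times/(\A^\times)^2$ and is its own annihilator. Hence
\begin{equation}\label{eq:poisson}
\sum_{t\in\cA_F}\prod_v\phi_v(t)=\sum_{a\in\cA_F}\prod_v\hat\phi_v(a)
\end{equation}
if $\phi_v$ is the characteristic function of $\cA_v(0)$ for almost all $v$. The same holds in several variables. We always apply \eqref{eq:poisson} to one coefficient of a Dirichlet series at a time, so that both sums are finite.

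For $a\in\cA_F$, let $\ff_a^S$ be the part of its conductor prime to $S$. Real characters have root number $1$, so
\begin{equation}\label{eq:hecke}
L^S(1-s,a)=N(\ff_a^S)^{s-1/2}\,\Gamma_S(s,a_S)\,L^S(s,a),
\end{equation}
where, $d_F$ being the absolute discriminant,
\[
\Gamma_S(s,b):=\Big(d_F\prod_{v\in S,\ v<\infty}q_v^{f(b_v)}\Big)^{s-1/2}\prod_{v\in S}\frac{L_v(s,b_v)}{L_v(1-s,b_v)}\qquad(b\in\cA_S).
\]
The function $\Gamma_S(s,b)^{-1}$ is holomorphic for $\Re(s)<1$.

\subsection{Prehomogeneous vector space}\label{sec:PV}
We regard $G$, $V$ and $P_i$ as defined over $F$, and put $P_0=1$. Every element of $V^0$ is equivalent to a diagonal matrix under the unipotent radical of $G$. Hence the orbits in $V^0(F)$ are classified by
\[
\delta(x):=(P_i(x)/P_1(x)^i)_{2\le i\le n}\in\cA_F^{n-1},
\]
every value occurs, and every stabilizer has order $2^{n-1}$. The same is true over $F_v$.

Let $v$ be finite. The map $\mathrm{Lie}(G)\to V$, $X\mapsto X\cdot x$, has determinant $\pm2^{n-1}P_1(x)\cdots P_n(x)$, as one checks for diagonal $x$. Thus the Haar measure with $\mathrm{vol}(V(\fO))=1$ pulls back under $\gamma\mapsto\gamma\cdot x$ to
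\begin{equation}\label{eq:jac}
(1-q^{-1})^n\,|2|^{n-1}\prod_i|P_i(\gamma\cdot x)|\,\d\gamma,
\end{equation}
where $\d\gamma$ is the right Haar measure with $\mathrm{vol}(G(\fO))=1$.

For $0\le c\le e$, the lattice
\[
V_c:=\{x\in V(F_v)\mid x_{ii}\in\fO,\ x_{ij}\in\pi^{-c}\fO\}
\]
is stable under $\GL(n,\fO)$. Put $p_i:=\pi^{2c\lfloor i/2\rfloor}P_i$ and $k_i(x):=\ord p_i(x)$. Then $k_i\ge0$ on $V_c$. This is clear for even $i$. For odd $i$, a term of the determinant either contains a diagonal entry, or belongs to a permutation which is not an involution and therefore occurs twice.

\section{Local zeta functions}\label{sec:local}

In this section $v$ is any finite place, we write $F$ for $F_v$, and $0\le c\le e$. Put $y_i=q^{1/2-s_i}$, and let $\d x$ be the Haar measure on $V_c$ of total mass $1$. For $\chi\in\cA^n$, define
\begin{equation}\label{eq:Zloc}
\tilde Z_n^c(y;\chi):=(1-q^{-1})^{-n}\int_{V_c}\prod_{i=1}^n(P_i(x),\chi_i)\,|p_i(x)|^{s_i-1}\,\d x .
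\end{equation}
This is a power series in $y_1,\dots,y_n$, absolutely convergent for $|y_i|\le q^{-1/2}$. We also put
\[
\epsilon(\chi):=\prod_{\substack{i<j\\ i\ \odd,\ j\ \even}}(\chi_i,\chi_j),\qquad \Delta_r:=\prod_{1\le i\le j\le r}\big(1-q^{-1}(y_i\cdots y_j)^2\big).
\]

\subsection{Statement of the local formula}\label{sec:statement}
Let $J\neq\emptyset$ be the set of all odd, or of all even, integers in $[1,r]$. The \emph{block} $H(r,J,c)$ of rank $r$ is the space of functions of $\chi=(\chi_j)_{j\in J}\in\cA^J$, with the following operators $\rho_i(t)$ and integers $\lambda_i$, for $1\le i\le r$ and $t\in\cA$.
\begin{itemize}
\item If $i\in J$, then $\rho_i(t)$ is multiplication by $(t,\chi_i)$, and $\lambda_i:=2c$.
\item If $i\notin J$, then $\rho_i(t)$ replaces $\chi_j$ by $t\chi_j$ for $j\in J\cap\{i-1,i+1\}$, and $\lambda_i:=2e-2c$.
\end{itemize}
Thus
\begin{equation}\label{eq:heis}
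\rho_i(t)\rho_{i+1}(u)=(t,u)\,\rho_{i+1}(u)\rho_i(t),\qquad\lambda_i+\lambda_{i+1}=2e .
\end{equation}
Let $w$ be the characteristic function of $\cA(2c)^J$. Let $\Pi_{i,a}:=(\#\cA)^{-1}\sum_t(t,a)\rho_i(t)$ be the spectral projections of $\rho_i$, and put
\begin{gather*}
\bh_i:=\sum_a(f(a)-\lambda_i)\Pi_{i,a},\qquad\bL_i:=\sum_aL(s_i,a)\Pi_{i,a},\\
R_i(y):=y^{\lambda_i}\sum_ag(y,a)\Pi_{i,a}.
\end{gather*}
For $i>r$ we put $\bh_i:=0$ and $\bL_i:=1$. By \eqref{eq:filt}, $w$ has a nonzero component in the kernel of each $\bh_i$. On a tensor product of blocks, we let $\bh_i$ be the sum, and $\bL_i$ the tensor product, of the operators on the factors.

Let $\sigma_i$ be the substitution $y_i\mapsto y_i^{-1}$, $y_{i\pm1}\mapsto y_iy_{i\pm1}$. On the exponent of a monomial $y^k$ in $n$ variables, it replaces $k_i$ by $k_{i-1}+k_{i+1}-k_i$, where $k_0=k_{n+1}=0$. Let $\Phi$ be a formal power series with coefficients in a tensor product of blocks, and form, term by term,
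\[
y_i^{-\bh_i}\,(\bL_i^{-1}\Phi)(\sigma_iy).
\]
We call $\Phi$ \emph{bounded at $i$} if this expression contains no negative power of $y_i$, and \emph{symmetric at $i$} if it equals $\bL_i^{-1}\Phi$. A symmetric series is bounded. For a rational function with values in one block, symmetry means that $T_i\Phi=\Phi$, where
\[
(T_i\Phi)(y):=R_i(y_i)\,\Phi(\sigma_iy).
\]

Let $J_r:=\{r,r-2,\dots\}\cap[1,r]$. Put $H_r^c:=H(r,J_r,c)$ for even $r$, and $H_r^c:=H(r,J_r,0)$ for odd $r$. Thus the superscript is immaterial for odd $r$. We set $H_0^c:=\C$ and $W_0^c=W_{-1}^c:=1$.

\begin{thm}\label{thm:local}
{\rm(i)} There is a unique $W_r^c\in H_r^c[[y_1,\dots,y_r]]$ with constant term $w$ which is symmetric at $1,\dots,r$. The product $\Delta_rW_r^c$ is a polynomial.

{\rm(ii)} For all $n\ge1$ and $\chi\in\cA^n$,
\[
\tilde Z_n^c(y;\chi)=\epsilon(\chi)\,\Delta_{n-1}\,W_{n-1}^c\big(y;(\chi_j)_{j\in J_{n-1}}\big)\,W_n^c\big(y;(\chi_j)_{j\in J_n}\big).
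\]

{\rm(iii)} One has
\begin{equation}\label{eq:rec}
W_r^0=E_r+\sum_{j=1}^{r-1}T_jT_{j+1}\cdots T_{r-1}E_r,\qquad
E_r:=\frac{1[f(\chi_r)=0]\;L(s_r,\chi_r)}{\prod_{i=1}^{r-1}\big(1-(y_i\cdots y_{r-1})^2\big)}\,W_{r-2}^0 .
\end{equation}

{\rm(iv)} For even $r$,
\begin{multline*}
W_r^{e-c}(y_1,\dots,y_r;\chi_2,\chi_4,\dots,\chi_r)\\
=(2q^c)^{-r/2}\sum_{\chi_1,\chi_3,\dots,\chi_{r-1}}\epsilon(\chi)\,W_r^c(y_r,\dots,y_1;\chi_{r-1},\dots,\chi_3,\chi_1).
\end{multline*}
\end{thm}

The proof occupies the rest of this section.

\subsection{Symmetric power series}
The substitution $\sigma_i$ is multiplicative. Hence a tensor product of series which are symmetric (resp.\ bounded) at $i$ has the same property. We need a converse.

\begin{lem}\label{lem:divide}
Let $\Psi$ be a series with values in a block and with constant term $w$. If $\Psi$ and $\Phi\otimes\Psi$ are symmetric (resp.\ bounded) at $i$, so is $\Phi$. If $\Psi\otimes\Psi$ is symmetric at $i$, so is $\Psi$.
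\end{lem}
\begin{proof}
For scalar series take $\bh_i=0$ and $\bL_i=1$. The symmetric (resp.\ bounded) scalar series form a closed subring. By the binomial series, it contains the inverse and the square root of each of its elements with constant term $1$. Choose a linear form $\ell$ with $\ell(w)=1$ and $\ell\circ\bh_i=0$, and put $\psi=\ell(\bL_i^{-1}\Psi)$.

In the first case $\psi$ and $\psi\Phi$ have the property, and we divide by $\psi$. In the second case $\psi^2$ and $\psi\Psi$ are symmetric. Hence so are $\psi$ and $\Psi$.
\end{proof}

\begin{lem}[Uncertainty principle]\label{lem:uncert}
Consider a tensor product of blocks of rank $r$, and let $i<r$. Suppose that a nonzero vector involves only eigenvalues $\le\alpha$ of $\bh_i$, and only eigenvalues $\le\beta$ of $\bh_{i+1}$. Then $\alpha+\beta\ge0$.
\end{lem}
\begin{proof}
Take one block first, and suppose that $\alpha+\beta<0$. Let $2a$ and $2b$ be the largest conductor exponents which occur in the vector for $\rho_i$ and $\rho_{i+1}$. By \eqref{eq:heis} their sum is less than $2e$, so they are indeed even. By \eqref{eq:filt}, the vector is fixed by $\rho_i(\cA(2e-2a))$ and by $\rho_{i+1}(\cA(2e-2b))$. Then \eqref{eq:heis} gives $\cA(2e-2a)\subset\cA(2e-2b)^\perp=\cA(2b)$. So $a+b\ge e$, a contradiction.

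Two filtrations of a finite dimensional vector space have a common adapted basis. Choose one in each block for the increasing filtrations defined by $\bh_i$ and $\bh_{i+1}$. We have just shown that the two degrees of each basis vector have a nonnegative sum. The tensor products of these vectors form a basis adapted to both filtrations of the tensor product, and degrees add. The general case follows.
\end{proof}

\begin{lem}[Rigidity]\label{lem:rigid}
A series $\Phi\in H[[y_1,\dots,y_n]]$ with constant term $0$ vanishes in each of the following cases.

{\rm(a)} $H$ is a tensor product of blocks of even rank $r=n$, and $\Phi$ is symmetric at $1,\dots,r$.

{\rm(b)} $H=H_r^0$ with $r$ odd, $n\in\{r,r+1\}$, and $\Phi$ is symmetric at $1,\dots,n-1$ and bounded at $n$.
\end{lem}
\begin{proof}
Suppose not. Let $\Phi_ky^k$ be a nonzero term of least total degree, and put $m_i=k_i-k_{i-1}$ for $1\le i\le r+1$. This term is also a term of least degree in each $\bL_i^{-1}\Phi$. Let $h$ be an eigenvalue of $\bh_i$ which occurs in $\Phi_k$. Symmetry at $i$ produces a nonzero term in which $k_i$ is replaced by $k_{i-1}+k_{i+1}-k_i-h$. By minimality,
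\begin{equation}\label{eq:ineq}
h\le m_{i+1}-m_i .
\end{equation}
In case (b) with $n=r$, boundedness at $r$ gives $h\le-m_r$; in this case we redefine $m_{r+1}:=0$. In case (b) with $n=r+1$, boundedness gives $m_{r+1}\le0$. In case (a), $m_{r+1}=-k_r\le0$. So in all cases \eqref{eq:ineq} holds for $1\le i\le r$, and $m_{r+1}\le0$. Lemma \ref{lem:uncert} now gives
\[
m_i\le m_{i+2}\qquad(1\le i\le r-1).
\]

In case (a), we get $0\le k_1=m_1\le m_3\le\dots\le m_{r+1}=-k_r\le0$, so these numbers vanish. Then $0\le k_2=m_2\le m_4\le\dots\le m_r$, and $m_2+m_4+\dots+m_r=k_r=0$. Hence $k=0$.

In case (b), $\lambda_r=0$, so the eigenvalues of $\bh_r$ are nonnegative and $m_r\le m_{r+1}\le0$. Hence all $m_i\le0$, and again $k=0$. In both cases this contradicts the vanishing of the constant term.
\end{proof}

\begin{lem}\label{lem:poly}
If a series $\Phi$ in $y_1,\dots,y_r$ with values in a block of rank $r$ is symmetric at $1,\dots,r$, then $\Delta_r\Phi$ is a polynomial.
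\end{lem}
\begin{proof}
The polynomial $\Delta_r/(1-q^{-1}y_i^2)$ is $\sigma_i$-invariant, and $(1-q^{-1}y_i^2)L(s_i,a)$ is a polynomial in $y_i$ of degree at most $2$. Hence the support of $\Pi_{i,a}\Delta_r\Phi$ meets each line parallel to the $i$th axis in a finite set, and $\sigma_i$ exchanges the two ends of this set up to a uniformly bounded error. It follows that if a linear form $\ell$ is bounded below on the support of $\Delta_r\Phi$, then so is $\ell\circ\sigma_i$. The $\sigma_i$ generate $S_{r+1}$, whose longest element takes the form $k_j$ to $-k_{r+1-j}$. So the support is bounded.
\end{proof}

\subsection{Basic facts on the local zeta integral}

\begin{lem}\label{lem:binary}
Let $B(u)=\alpha u_1^2+\beta u_1u_2+\gamma u_2^2$ be a form over $F$ with $D=\beta^2-4\alpha\gamma\ne0$, and let $a\in\cA$. Then
\[
\int_{\fO^2}(B(u),a)\,|B(u)|^{s-1}\,\d u=L(s,a)L(s,aD)\,Q(y),
\]
where $Q$ is a Laurent polynomial in $y=q^{1/2-s}$ and $Q(y)=y^{\ord D-f(a)-f(aD)}Q(y^{-1})$.
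\end{lem}
\begin{proof}
The assertion is unchanged if $B$ is multiplied by a scalar, and a primitive form represents a unit. So we may assume that $B$ is integral and $\alpha=1$. Then $B(u)=N_{E/F}(u_1+u_2\tau)$ for the \'etale algebra $E=F[\tau]$, where $\tau^2-\beta\tau+\gamma=0$. The integral is the Tate integral of the characteristic function of $\fO[\tau]$ against $\eta=(N_{E/F}(\cdot),a)$, and $L_E(s,\eta)=L(s,a)L(s,aD)$.

Let $\psi$ be an additive character of $F$ with conductor $\fO$, and put
\[
\psi_E(u_1+u_2\tau):=\psi(u_2)=\psi\Big(\mathrm{Tr}_{E/F}\frac{u_1+u_2\tau}{\tau-\bar\tau}\Big).
\]
The lattice $\fO[\tau]$ is self-dual for $\psi_E$. So Tate's local functional equation and the conductor formula for induction \cite[\S3]{Tate} give
\[
Q(y^{-1})=\varepsilon(\tfrac12,\eta,\psi_E)\,y^{f(a)+f(aD)-\ord D}\,Q(y).
\]
Now $\eta$ is trivial on $F^\times$ and $\psi_E$ is trivial on $F$. If $E$ is a field, these two conditions imply $\varepsilon(\frac12,\eta,\psi_E)=1$ by the theorem of Fr\"ohlich and Queyrut \cite{FQ}; see also \cite[Th\'eor\`eme 3.2]{Deligne}. If $E$ is split, the constant has the form $\varepsilon(\frac12,a,\psi')\varepsilon(\frac12,a,\overline{\psi'})=1$.
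\end{proof}

Put $Z_n^*:=\epsilon\,\tilde Z_n^c/\Delta_{n-1}$. We identify the functions on $\cA^n$ with $H_{n-1}^c\otimes H_n^c$. The following property of $\epsilon$ is immediate from its definition, if $i<n$ or if $i=n$ is even:
\begin{equation}\label{eq:eps}
\text{multiplying $\chi_{i-1}$ and $\chi_{i+1}$ by $t$ multiplies $\epsilon(\chi)$ by $(t,\chi_i)$.}
\end{equation}
Here indices outside $[1,n]$ are ignored.

\begin{prop}\label{prop:Z}
The series $Z_n^*$ has constant term $w\otimes w$, is symmetric at $1,\dots,n-1$, and is bounded at $n$.
\end{prop}
\begin{proof}
\emph{The constant term.} Let $n=2$. Then $p_1=x_{11}$ and $p_2=(\pi^cx_{12})^2-\pi^{2c}x_{11}x_{22}$. For a fixed unit $p_1$, the element $p_2$ is a unit with probability $1-q^{-1}$. By \eqref{eq:filt}, its class is then uniformly distributed in $\cA(2e-2c)$.

For $n>2$, write $x=\left(\begin{smallmatrix}x'&b\\{}^tb&x''\end{smallmatrix}\right)$ with $x'$ of size $2$, and suppose that $k_1=k_2=0$. Then $\pi^cx'\in\GL(2,\fO)$, so $x'^{-1}b$ is integral. Hence, for fixed $x'$ and $b$, the matrix $z=x''-{}^tb\,x'^{-1}b$ is uniformly distributed in the lattice $V_c$ of size $n-2$. Moreover $p_{i+2}(x)=p_2(x')p_i(z)$.

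By induction, the set $\{k_1=\dots=k_n=0\}$ has measure $(1-q^{-1})^n$, and on it the classes of the $p_i$ are independent. They are uniform in $\cA(2e)$ for odd $i$, and in $\cA(2e-2c)$ for even $i$. So the constant term of $\tilde Z_n^c$ is $w\otimes w$. On its support $\epsilon=1$.

\emph{Symmetry at $i<n$.} Apply $\Pi_{i,a}$ in the block which has $\chi_i$ as a variable, and $\Pi_{i,b}$ in the other block. By \eqref{eq:eps}, this imposes $\chi_i=a$ and restricts the integral \eqref{eq:Zloc} to those $x$ for which $P_{i-1}P_{i+1}$ has class $ab$. Let $\SL(2,\fO)$ act on the rows and columns $i,i+1$. It preserves $\d x$ and all $P_j$ with $j\ne i$. If $\kappa\in\SL(2,\fO)$ has first row $u$, then $p_i(\kappa\cdot x)=B_x(u)$ for a binary form $B_x$. By Sylvester's determinant identity, its discriminant is $D=4\pi^{4c\lfloor i/2\rfloor}P_{i-1}P_{i+1}$. Hence
\[
\ord D=k_{i-1}+k_{i+1}+2e+(-1)^i2c,
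\]
and $2e+(-1)^i2c$ is the sum of the integers $\lambda_i$ of the two blocks.

The average over $\kappa$ is an average over primitive $u$. It equals the integral of Lemma \ref{lem:binary} times $(1-q^{-1}y_i^2)/(1-q^{-2})$. Now integrate over $x$ with the $k_j$, $j\ne i$, fixed. We find that $\epsilon\tilde Z_n^c/(1-q^{-1}y_i^2)$ is symmetric at $i$. The remaining factor of $\Delta_{n-1}$ is $\sigma_i$-invariant.

\emph{Boundedness at $n$.} Fix all entries except $x_{nn}$. Then $p_n$ is uniformly distributed in a coset of $\pi^l\fO$, where $l=k_{n-1}+\lambda_n$ and $\lambda_n$ refers to $H_n^c$. We must show that the average of $(p_n,\chi_n)|p_n|^{s_n-1}$, divided by $L(s_n,\chi_n)$, is a polynomial in $y_n$ of degree at most $l-f(\chi_n)$. If the coset contains $0$, the quotient is a multiple of $y_n^l$, and it vanishes when $f(\chi_n)>0$. Otherwise the coset has a constant valuation $k<l$. The average is then a multiple of $y_n^k$, and it vanishes unless $f(\chi_n)\le l-k$. The bound holds in both cases.
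\end{proof}

\subsection{Construction of $W_r^c$}\label{sec:construct}
We prove Theorem \ref{thm:local} (i) and (iv). By Lemmas \ref{lem:rigid} and \ref{lem:poly}, only existence is left in (i).

Let $r$ be even. The pairing $\epsilon$ between $(\chi_1,\chi_3,\dots,\chi_{r-1})$ and $(\chi_2,\chi_4,\dots,\chi_r)$ is unitriangular, and hence perfect. So
\[
\mathcal F_c:H(r,\odd,c)\to H_r^{e-c},\qquad\mathcal F_c\phi:=(2q^c)^{-r/2}\sum_{\chi_1,\chi_3,\dots,\chi_{r-1}}\epsilon(\chi)\,\phi,
\]
is an isomorphism. It commutes with the $\rho_i(t)$ by \eqref{eq:eps}, and it takes $w$ to $w$ by \eqref{eq:filt}. The two blocks have the same $\lambda_i$.

Put $H':=H(r,\odd,0)$ and
\[
\Omega_r^c:=\frac12\sum_{\chi_{r+1}\in\cA}Z_{r+1}^*\Big|_{y_{r+1}=0}\ \in\ (H'\otimes H_r^c)[[y_1,\dots,y_r]].
\]
Summation over $\chi_{r+1}$ commutes with $\rho_1,\dots,\rho_r$. So, by Proposition \ref{prop:Z}, $\Omega_r^c$ is symmetric at $1,\dots,r$ and has constant term $w\otimes w$.

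Take $c=e$ first, and put $\Omega:=(1\otimes\mathcal F_0^{-1})\Omega_r^e$, a series with values in $H'\otimes H'$. A permutation of the four factors of $\Omega\otimes\Omega$ preserves its symmetry and its constant term. By Lemma \ref{lem:rigid} (a), $\Omega\otimes\Omega$ is invariant under all these permutations. In particular, writing $\mathbf 1$ for the trivial tuple,
\[
\Omega(\chi,\chi')\,\Omega(\mathbf 1,\mathbf 1)=\Omega(\chi,\mathbf 1)\,\Omega(\chi',\mathbf 1).
\]
Thus $\Omega=U_r\otimes U_r$ with $U_r:=\Omega(\cdot,\mathbf 1)/\Omega(\mathbf 1,\mathbf 1)^{1/2}$. The series $U_r$ has constant term $w$, and it is symmetric at $1,\dots,r$ by Lemma \ref{lem:divide}.

Now let $c$ be arbitrary. By Lemma \ref{lem:rigid} (a), $U_r\otimes\Omega_r^c$ is invariant under the exchange of its two factors $H'$. Hence
\begin{equation}\label{eq:Omega}
\Omega_r^c=U_r\otimes W_r^c,\qquad W_r^c:=\Omega_r^c(\mathbf 1,\cdot)/U_r(\mathbf 1),
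\end{equation}
and $W_r^c$ is symmetric at $1,\dots,r$ by Lemma \ref{lem:divide}. For odd rank we take $W_{r-1}^c:=U_r|_{y_r=0}$. This proves (i).

Reversing the order of the indices identifies $H_r^c$ with $H(r,\odd,c)$. Applying $\mathcal F_c$ and the uniqueness in (i), we obtain (iv).

\subsection{Factorization}
We pass from \eqref{eq:Omega} to Theorem \ref{thm:local} (ii) by regarding a matrix as the corner of a much larger one. Two lemmas are needed.

\begin{lem}\label{lem:special}
Let $r\ge2$ be even. There is a constant $\kappa$ such that
\[
W_r^c\big|_{y_r=q^{-1/2},\ \chi_r=1}=\kappa\prod_{i=1}^{r-1}\big(1-q^{-1}(y_i\cdots y_{r-1})^2\big)^{-1}\,W_{r-2}^c .
\]
\end{lem}
\begin{proof}
Expand $R_i(u)$ in the operators $\rho_i(t)$ by Lemma \ref{lem:kernel}. Since $\Pi_{i+1,1}\rho_i(t)=\rho_i(t)\Pi_{i+1,t}$ and $\lambda_i+\lambda_{i+1}=2e$, we get
\begin{equation}\label{eq:cross}
\Pi_{i+1,1}\,R_i(u)\,R_{i+1}(q^{-1/2}u)=\kappa_i\,\frac{1-u^{-2}}{1-q^{-1}u^2}\;\Pi_{i+1,1}\Pi_{i,1}
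\end{equation}
with a constant $\kappa_i$. Write $y_i=z_i/z_{i+1}$, so that $\sigma_i$ exchanges $z_i$ and $z_{i+1}$, and regard $W_r^c$ as a function of $z_1,\dots,z_{r+1}$. Put $(z_r,z_{r+1})=(z,q^{1/2}z)$ and $u_i=z_i/z$. Move this pair of variables to the left, one step at a time, using the symmetry of $W_r^c$ and \eqref{eq:cross}. This gives
\begin{multline*}
\prod_{i<r}(1-q^{-1}u_i^2)\;\Pi_{r,1}W_r^c(z_1,\dots,z_{r-1},z,q^{1/2}z)\\
=\prod_{i<r}\kappa_i(1-u_i^{-2})\;\Pi_{r,1}\cdots\Pi_{1,1}W_r^c(z,q^{1/2}z,z_1,\dots,z_{r-1}).
\end{multline*}
Fix generic $z_1,\dots,z_{r-1}$. As $\Delta_rW_r^c$ is a polynomial, the left side can have poles only at $z=0$ and where $u_i^2=q^2$ for some $i$. The right side is regular at these points. So both sides are independent of $z$.

Let $z\to\infty$. The left side becomes $W_r^c|_{y_{r-1}=0,\,y_r=q^{-1/2},\,\chi_r=1}$. This series has values in $H_{r-2}^c$ and is symmetric at $1,\dots,r-2$. Its constant term therefore involves only eigenvalues $\le0$ of each $\bh_i$. So the constant term is supported on $\cA(2c)^{J_{r-2}}$ and is fixed by $\rho_i(\cA(2c))$ for odd $i$. These translations generate $\cA(2c)^{J_{r-2}}$, so it is a multiple of $w$. Lemma \ref{lem:rigid} (a) finishes the proof.
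\end{proof}

\begin{lem}\label{lem:limit}
For odd $N>n$, let $\mathcal E_N$ be the set of $x$ in the lattice $V_c$ of size $N$ such that $p_N(x)$ is the square of a unit. Let $\varphi$ be a bounded measurable function of the upper left corner of size $n$. As $N\to\infty$, the average of $\varphi$ over $\mathcal E_N$ tends to $\int\varphi\,\d x$.
\end{lem}
\begin{proof}
Modulo $\pi$, the corner of $\pi^cx$ of size $N-1$ is a uniformly distributed symmetric matrix if $c=0$, and a uniformly distributed alternating matrix if $c>0$. In both cases it is invertible with probability $\prod_{j=1}^{(N-1)/2}(1-q^{1-2j})$; see \cite{Mac}. When it is invertible, varying $x_{NN}$ makes $p_N$ uniform in $\fO$. So $\mathrm{vol}(\mathcal E_N)$ is bounded below by a positive constant.

We may assume that $\int\varphi\,\d x=0$. The set $\mathcal E_N$ is invariant under permutations of the basis. So $\int_{\mathcal E_N}\varphi\,\d x$ is unchanged if $\varphi$ is replaced by the mean of its values on $M=\lfloor N/n\rfloor$ disjoint principal submatrices of size $n$. These values are independent. By the Cauchy--Schwarz inequality, the integral is $O(M^{-1/2})$.
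\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} (ii)]
Let $r$ be the odd one, and $r'$ the even one, of $n-1$ and $n$. Fix $y_1,\dots,y_n$ with $|y_i|<q^{-1/2}$, and let $\varphi$ be the integrand of \eqref{eq:Zloc}. By the definition of $\Omega_{N-1}^c$, the quantity $\epsilon(\chi)\int_{\mathcal E_N}\varphi\,\d x$ is, up to a factor independent of $\chi$, the value of $\Omega_{N-1}^c$ at $y_i=q^{-1/2}$, $\chi_i=1$ $(n<i<N)$.

Fix the $\chi_i$ with odd $i$, and regard this quantity as a function of the other $\chi_i$. By \eqref{eq:Omega} and repeated use of Lemma \ref{lem:special}, it is a multiple of $W_{r'}^c(y)$. By Lemma \ref{lem:limit}, the same is true of $Z_n^*$. Therefore
\[
Z_n^*=\Phi\otimes W_{r'}^c,\qquad \Phi:=Z_n^*(\cdot,\mathbf 1)/W_{r'}^c(\mathbf 1)\in H_r^0[[y_1,\dots,y_n]].
\]
By Proposition \ref{prop:Z} and Lemma \ref{lem:divide}, $\Phi$ has constant term $w$, is symmetric at $1,\dots,n-1$, and is bounded at $n$. The series $W_r^0$ has the same properties. So $\Phi=W_r^0$ by Lemma \ref{lem:rigid} (b).
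\end{proof}

\subsection{The closed formula}

\begin{proof}[Proof of Theorem \ref{thm:local} (iii)]
We take $c=0$ and drop it from the notation. We expand $W_r$ in partial fractions with respect to $y_r$. By (ii), with $\chi_i=1$ for $i\notin J_r$,
\begin{equation}\label{eq:quot}
W_r=\tilde Z_r\big/\big(\Delta_{r-1}W_{r-1}(\mathbf 1)\big).
\end{equation}

We first bound the degree by M\"obius inversion, as in \cite{Tamagawa}. Consider the lattices $\fO^r\subset\Lambda\subset\pi^{-1}\fO^r$, and put $\mu(\Lambda)=(-1)^dq^{d(d-1)/2}$ if $[\Lambda:\fO^r]=q^d$. Such a lattice is spanned by the rows of a lower triangular matrix $h$ whose diagonal entries are $\pi^{-1}$ in positions $j_1<\dots<j_d$ and $1$ elsewhere. There are $\prod_lq^{j_l-l}$ lattices with given positions. The substitution $x\mapsto hx\,{}^t\!h$ shows that restricting \eqref{eq:Zloc} to the bilinear forms integral on $\Lambda$ multiplies it by $\prod_lq^{-j_l}(y_{j_l}\cdots y_r)^2$. Hence
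\begin{equation}\label{eq:mobius}
\prod_{j=1}^r\big(1-q^{-1}(y_j\cdots y_r)^2\big)\,\tilde Z_r
\end{equation}
is the integral \eqref{eq:Zloc} with the weight $\sum_\Lambda\mu(\Lambda)\,1[x\text{ is integral on }\Lambda]$ inserted.

If $\ord\det x>r$, there is a primitive $u\in\fO^r$ with $ux\in\pi^2\fO^r$. Then $x$ is integral on $\Lambda$ if and only if it is integral on $\Lambda'=\Lambda+\fO\pi^{-1}u$. A given $\Lambda'$ of index $q^d$ arises from itself and from $q^{d-1}$ lattices of index $q^{d-1}$, and their values of $\mu$ cancel. So the weight vanishes, and \eqref{eq:mobius} has degree at most $r$ in $y_r$. By \eqref{eq:quot}, $W_r$ vanishes at $y_r=\infty$. Thus $W_r=\sum_{j=1}^rB_j$, where $B_j$ is the sum of the principal parts at the two points with $(y_j\cdots y_r)^2=q$. The poles are at most simple.

For $j<r$, the substitution $\sigma_j$ rescales $y_r$ and exchanges $y_j\cdots y_r$ with $y_{j+1}\cdots y_r$. So $T_jW_r=W_r$ gives $B_j=T_jB_{j+1}$. It remains to show that $B_r=E_r$.

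By symmetry at $r$, the function $W_r/L(s_r,\chi_r)$ is regular at $y_r^2=q$. Hence $B_r$ vanishes if $f(\chi_r)>0$, and otherwise it is $L(s_r,\chi_r)$ times a function independent of $y_r$. Clearly $\tilde Z_r|_{s_r=1,\,\chi_r=1}=(1-q^{-1})^{-1}\tilde Z_{r-1}$. By (ii), this means that
\[
(1-q^{-1})\,W_r\big|_{y_r=q^{-1/2},\ \chi_r=1}=\frac{\Delta_{r-2}}{\Delta_{r-1}}\,W_{r-2},
\]
where $\Delta_0=\Delta_{-1}=1$. For $\chi_r=1$, the function $(1-q^{-1/2}y_r)W_r$ is $\sigma_r$-invariant. So its value at $y_r=q^{1/2}$ is the last expression with $y_{r-1}$ replaced by $q^{1/2}y_{r-1}$. This proves $B_r=E_r$ for $\chi_r=1$. Replacing $\chi_r=1$ by the nontrivial unramified class has the same effect on \eqref{eq:quot}, and on $E_r$, as $y_r\mapsto-y_r$. This settles the remaining case.
\end{proof}

\begin{remark}\label{rem:examples}
The operator $R_i$ is diagonal for $i\in J_r$. For $i\notin J_r$, its matrix is given by Lemma \ref{lem:kernel}. Write $x_i=q^{-s_i}$, $\theta=\theta_\chi$ and $u=x_1x_2^2x_3$. Then \eqref{eq:rec} gives $W_1^0(\chi)=1[f(\chi)=0]\,L(s_1,\chi)$ and
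\begin{align*}
W_2^0(\chi)&=\frac{x_1^{f(\chi)}\,(1-\theta x_1^2x_2)}{(1-x_1^2)(1-\theta x_2)(1-qx_1^2x_2^2)},\\
W_3^0(\chi,\chi)&=\frac{x_2^{f(\chi)}\,\big\{1+(q+\theta^2)u-\theta(x_1+x_3)(x_2^2+qu)+\theta^2qu^2\big\}}{(1-\theta x_1)(1-\theta x_3)(1-x_2^2)(1-qx_1^2x_2^2)(1-qx_2^2x_3^2)(1-q^2x_1^2x_2^2x_3^2)}.
\end{align*}
For $n=2$ and $c=0$, Theorem \ref{thm:local} (ii) thus recovers the local formula of \cite[\S3.4]{KTW}.
\end{remark}

\begin{remark}\label{rem:CG}
Let $q$ be odd, and let $\sum_ka(k)x^k$ be the $p$-part of type $A_r$ in \cite[\S3]{CG}. It has $a(0)=1$ and the following property. Fix the $k_l$ with $l\ne i$, and put $m=k_{i-1}+k_{i+1}$. Let $Q(x_i)$ be $\sum_{k_i}a(k)x_i^{k_i}$, multiplied by $1-x_i$ if $m$ is even. Then $Q(x_i)=(qx_i^2)^{\lfloor m/2\rfloor}Q(1/(qx_i))$. It follows that
\[
W_r^0(\chi)=\sum_ka(k)\,x^k\prod_{j\in J_r}(\pi,\chi_j)^{k_j}\;1[k_{j-1}+k_{j+1}\equiv f(\chi_j)\bmod2].
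\]
Indeed, the right side is visibly symmetric at $j\in J_r$. For $i\notin J_r$, the class of a nonsquare unit acts through $\rho_i$ by $(-1)^m$, and the class of $-\pi$ changes the parity required of $k_i$. This gives symmetry at $i$, and Theorem \ref{thm:local} (i) applies. We do not use this comparison below.
\end{remark}

\section{Shintani zeta functions in $n$ variables}\label{sec:global}

\subsection{The zeta functions}
Let $F$ again be a number field. Fix an ideal $\fc$ which divides $2$ and is prime to $S$, and put $c_v:=\ord_v\fc$. Let $\A^S$ be the ring of adeles outside $S$, and put $K^S:=\prod_{v\notin S}G(\fO_v)$. Consider the pairs
\[
(\gamma,x)\in(K^S\backslash G(\A^S))\times V^0(F)\quad\text{such that }\gamma_v\cdot x\in V_{c_v}\text{ for all }v\notin S.
\]
An element $g\in G(F)$ sends $(\gamma,x)$ to $(\gamma g^{-1},g\cdot x)$. For $\omega\in\cA_S^n$ with $\omega_1\omega_3\omega_5\cdots=1$, define
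\[
\tilde\xi_n^S(\us,\omega;\fc):=\frac{N(\fc)^{\lfloor n/2\rfloor}}{2^{(n-1)(|S|-1)}}\sum_{[\gamma,x]}\frac{\prod_i(P_i(x),\omega_i)_S}{\#\mathrm{Stab}(\gamma,x)}\prod_{v\notin S}\prod_{i=1}^nq_v^{-k_i(\gamma_v\cdot x)s_i},
\]
where the sum is over the $G(F)$-orbits. A choice of representatives for $K^S\backslash G(\A^S)/G(F)$ turns this into a finite sum of series over the orbits of $S$-arithmetic groups on lattices. For $\fc=(1)$, it is the series of the introduction if $F=\Q$, and it is the series $\tilde\xi^S(\us,\omega_2)$ of \cite[\S4.1]{KTW} if $n=2$.

For a group $\cA$ of square classes, let $X_r(\cA)$ be $\cA^{J_r}$ if $r$ is even, and the subgroup $\{\prod_j\chi_j=1\}$ of $\cA^{J_r}$ if $r$ is odd. Write $W_{r,v}$ for the function $W_r^{c_v}$ of the field $F_v$, and put
\[
\cZ_r^S(\us,\omega;\fc):=\sum_{\substack{\chi\in X_r(\cA_F)\\ \chi_{j,S}=\omega_j\ (j\in J_r)}}\ \prod_{v\notin S}W_{r,v}(q_v^{1/2-s_1},\dots,q_v^{1/2-s_r};\chi),\qquad\cZ_0^S:=1.
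\]

\begin{lem}\label{lem:conv}
The series $\cZ_r^S$, fully expanded, converges absolutely on the domain $\sD:=\{\us\in\C^r\mid\Re(s_i)>1\text{ for all }i\}$.
\end{lem}
\begin{proof}
Fix $\sigma>1$, and put $\|\Phi\|:=\sum_k\max_\chi|\Phi_k(\chi)|\,q^{(1/2-\sigma)(k_1+k_2+\cdots)}$. This norm is submultiplicative, and $\|W_{r,v}\|<\infty$ by Theorem \ref{thm:local} (i). The set where some $k_i>0$ has measure $1-(1-q^{-1})^r$. Hence $\|\tilde Z_r-w\otimes w\|=O(q^{-\sigma})$. By \eqref{eq:quot} and induction on $r$, we get $\|W_{r,v}-w\|=O(q_v^{-\sigma})$ for large $q_v$.

So a place $v\nmid2$ contributes $1+O(q_v^{-\sigma})$ if $\chi$ is unramified at $v$, and $O(q_v^{-\sigma})$ otherwise. There are $O(2^{r|T|})$ tuples $\chi$ which are unramified outside $S$, the dyadic places and a given finite set $T$. The series is therefore majorized by a multiple of $\prod_v(1+O(q_v^{-\sigma}))$.
\end{proof}

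\subsection{Explicit formula}
Put $\epsilon_S:=\prod_{v\in S}\epsilon_v$, where $\epsilon_v$ is defined at every place by the formula of Section \ref{sec:local}.

\begin{thm}[Explicit formula]\label{thm:global}
For every number field $F$, every $n\ge1$, and all $S$, $\fc$, $\omega$ as above,
\[
\tilde\xi_n^S(\us,\omega;\fc)=\epsilon_S(\omega)\,\frac{\cZ_{n-1}^S(\us,\omega;\fc)\,\cZ_n^S(\us,\omega;\fc)}{\prod_{1\le i\le j<n}\zeta_F^S(2s_{ij})}.
\]
All the series converge absolutely for $\Re(s_1),\dots,\Re(s_n)>1$.
\end{thm}
\begin{proof}
For $v\notin S$ and $\delta\in\cA_v^{n-1}$, choose $x\in V^0(F_v)$ with $\delta(x)=\delta$, and put
\[
\phi_v(\delta):=\sum_{\gamma\in G(\fO_v)\backslash G(F_v)}1[\gamma\cdot x\in V_{c_v}]\prod_iq_v^{-k_i(\gamma\cdot x)s_i}.
\]
Put $\phi_S(\delta):=\prod_{i\ge2}(\delta_i,\omega_i)_S$. By the description of the orbits and stabilizers in \S\ref{sec:PV}, the sum over $[\gamma,x]$ equals
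\[
2^{1-n}\sum_{\delta\in\cA_F^{n-1}}\phi_S(\delta)\prod_{v\notin S}\phi_v(\delta).
\]
Given $(\chi_2,\dots,\chi_n)$, put $\chi_1=\chi_3\chi_5\cdots$. Then $\prod_{i\ge2}(\delta_i(x),\chi_i)=\prod_{i\ge1}(P_i(x),\chi_i)$. The map $\gamma\mapsto\gamma\cdot x$ is $2^{n-1}$-to-one onto its image. Moreover $[V_c:V(\fO)]=q^{cn(n-1)/2}$ and $2\sum_{i\le n}\lfloor i/2\rfloor=n(n-1)/2+\lfloor n/2\rfloor$. So \eqref{eq:jac} and $\#\cA_v=4/|2|_v$ give
\[
\hat\phi_v(\chi)=|2|_v^{-(n-1)/2}\,q_v^{-c_v\lfloor n/2\rfloor}\,\tilde Z_n^{c_v}(\chi),\qquad\hat\phi_S(\chi)=(\#\cA_S)^{(n-1)/2}\,1[\chi_S=\omega].
\]
In particular, for $v\nmid2$, the constant terms of $\hat\phi_v$ and of $\phi_v$ are the characteristic function of $\cA_v(0)^{n-1}$. We may thus apply \eqref{eq:poisson}. Since $\prod_{v\notin S}|2|_v^{-1}=|2|_S$ and $\#\cA_S\cdot|2|_S=4^{|S|}$, we obtain
\[
\tilde\xi_n^S(\us,\omega;\fc)=\sum_{\substack{\chi\in X_{n-1}(\cA_F)\times X_n(\cA_F)\\ \chi_S=\omega}}\ \prod_{v\notin S}\tilde Z_n^{c_v}(\chi)
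\]
as formal Dirichlet series. Now insert Theorem \ref{thm:local} (ii). By Hilbert reciprocity, $\prod_{v\notin S}\epsilon_v(\chi)=\epsilon_S(\omega)$, so the sum splits into the stated product.

The right side converges absolutely by Lemma \ref{lem:conv}. For trivial $\omega$ the left side has positive terms, and it majorizes the left side for every $\omega$. This proves the last assertion.
\end{proof}

\begin{cor}[Reflection formula]\label{cor:refl}
Let $r$ be even, and let $\fc'$ be the part of $2\fc^{-1}$ prime to $S$. Then
\begin{multline*}
\cZ_r^S\big((s_1,\dots,s_r),(\omega_2,\omega_4,\dots,\omega_r);\fc'\big)\\
=\Big(\frac{|2|_S}{2^{|S|}N(\fc)}\Big)^{r/2}\sum_{\omega_1,\omega_3,\dots,\omega_{r-1}\in\cA_S}\epsilon_S(\omega)\,\cZ_r^S\big((s_r,\dots,s_1),(\omega_{r-1},\dots,\omega_3,\omega_1);\fc\big).
\end{multline*}
\end{cor}
\begin{proof}
By Theorem \ref{thm:local} (iv), the factor at $v\notin S$ on the left is $(|2|_v^{-1/2}q_v^{-c_v})^{r/2}$ times the Fourier transform, for the pairing $\epsilon_v$, of the factor on the right. Apply \eqref{eq:poisson} in $r/2$ variables. The places of $S$ contribute $(\#\cA_S)^{-r/4}\epsilon_S(\omega)$.
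\end{proof}

For $F=\Q$, $S=\{\infty\}$ and $n=r=2$, the theorem and the corollary together give the formula of \cite[p.~291]{IS} for half-integral matrices. The case $r=2$ should also be compared with the quadratic reflection theorem of O'Dorney \cite{OD}.

\subsection{Functional equations and meromorphic continuation}
We regard $\cZ(\us):=\cZ_r^S(\us,\cdot\,;\fc)$ as a function on $X_r(\cA_S)$. The formulas of \S\ref{sec:statement}, with $\cA_S$ in place of $\cA$, define operators $\rho_i(t)$ and $\Pi_{i,b}$ on such functions. Let $\lambda_{i,v}$ be the integer $\lambda_i$ of $H_r^{c_v}$, and put
\[
C_i:=\prod_{v\notin S}q_v^{\lambda_{i,v}},\qquad\mathcal R_i(s):=C_i^{s-1/2}\sum_{b\in\cA_S}\Gamma_S(s,b)\,\Pi_{i,b}.
\]
In the variables $\us$, the substitution $\sigma_i$ is $s_i\mapsto1-s_i$, $s_{i\pm1}\mapsto s_{i\pm1}+s_i-\frac12$.

\begin{thm}\label{thm:funct}
The function $\prod_{1\le i\le j\le r}(s_{ij}-1)\,\cZ(\us)$ extends holomorphically to $\C^r$, and
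\[
\cZ(\sigma_i\us)=\mathcal R_i(s_i)\,\cZ(\us)\qquad(1\le i\le r).
\]
\end{thm}
\begin{proof}
Fix $i$, $b$ and $\omega$, and write
\[
(\Pi_{i,b}\cZ(\us))(\omega)=\sum_{\fm}D_\fm(s_i)\prod_{l\ne i}N(\fm_l)^{1/2-s_l},
\]
where the $\fm_l$ run over the integral ideals prime to $S$. Put $M:=C_iN(\fm_{i-1}\fm_{i+1})$, with $\fm_0=\fm_{r+1}=(1)$. We claim that $D_\fm(s)$ is a finite sum of terms $L^S(s,a)Q(s)$, where $a\in\cA_F$, $a_S=b$, and $Q$ is a Dirichlet polynomial such that
\[
Q(1-s)=\big(M/N(\ff_a^S)\big)^{s-1/2}\,Q(s).
\]

If $v\nmid2\prod_l\fm_l$, the relevant coefficient of $W_{r,v}$ is $\bL_iw$, by symmetry at $i$. For $i\in J_r$, it follows that only finitely many $\chi$ contribute to $D_\fm$. By the symmetry of the $W_{r,v}$, each of them gives a term of the required form, with $a=\chi_i$.

For $i\notin J_r$, the group $\cA_F$ acts freely on $X_r(\cA_F)$ by multiplying $\chi_{i\pm1}$. By weak approximation, every orbit which contributes has a representative $\chi$ with $\chi_S=\omega$. Summing over these representatives and using \eqref{eq:poisson}, we get
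\begin{align*}
(\Pi_{i,b}\cZ)(\omega)&=\frac1{\#\cA_S}\sum_\chi\sum_{t\in\cA_F}(t,b)_S\prod_{v\notin S}(\rho_i(t)W_{r,v})(\chi)\\
&=\frac1{(\#\cA_S)^{1/2}}\sum_\chi\sum_{a\in\cA_F,\ a_S=b}\ \prod_{v\notin S}(\#\cA_v)^{1/2}(\Pi_{i,a}W_{r,v})(\chi).
\end{align*}
At $v\nmid2\prod_l\fm_l$, the factor occurring in $D_\fm$ is $2L_v(s_i,a)(\Pi_{i,a}w)(\chi)$. It equals $L_v(s_i,a)$ if $a$ and $\chi$ are unramified at $v$. It vanishes unless $a$ is unramified and $\chi$ is unramified up to the action of $\cA_v$. So only finitely many orbits and finitely many $a$ contribute, and the claim again follows from the symmetry of the $W_{r,v}$.

By the claim and \eqref{eq:hecke}, $(s-1)D_\fm(s)$ is entire of finite order, and
\[
D_\fm(1-s)=M^{s-1/2}\,\Gamma_S(s,b)\,D_\fm(s).
\]
Lemma \ref{lem:conv} gives $D_\fm(s)\ll\prod_lN(\fm_l)^{3/2}$ on $\Re(s)=2$. By the Phragm\'en--Lindel\"of principle, $(s-1)D_\fm(s)\ll(1+|s|)^{O(1)}\prod_lN(\fm_l)^3$ for $-1\le\Re(s)\le2$. Hence $(s_i-1)\cZ(\us)$ is holomorphic on the $\sigma_i$-stable convex tube
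\[
\sD_i:=\{\us\mid-1<\Re(s_i)<2,\ \ \Re(s_l)>5\text{ and }\Re((\sigma_i\us)_l)>5\text{ for }l\ne i\},
\]
and the $i$th functional equation holds there.

For each $\tau'\ne1$ in $S_{r+1}$, choose one factorization $\tau'=\sigma_i\tau$ with $\tau$ shorter than $\tau'$. This defines a tree with vertex set $S_{r+1}$, and a reduced word for each vertex. Attach the tube $\tau^{-1}\sD$ to the vertex $\tau$, and the tube $\tau^{-1}\sD_i$ to the edge $\{\tau,\sigma_i\tau\}$. The vertex tubes lie over distinct Weyl chambers, centered at $(\frac12,\dots,\frac12)$. The edge tubes are pairwise disjoint, and each meets just the tubes of its two vertices.

We can therefore continue $\cZ$ along the tree without ambiguity. On $\tau^{-1}\sD$ and on $\tau^{-1}\sD_i$, the continuation is $\mathcal M_\tau(\us)\cZ(\tau\us)$. Here $\mathcal M_\tau$ is a product of operators $\mathcal R_l(s_{jk})^{-1}$, one for each positive root $\alpha_j+\dots+\alpha_k$ made negative by $\tau$. For these roots $\Re(s_{jk})<\frac12$ on both tubes, so $\mathcal M_\tau$ is holomorphic there. The only possible singularity is thus a simple pole along $(\tau\us)_i=1$ in the edge tube. Since $\tau^{-1}\alpha_i$ is a positive root, this is one of the hyperplanes $s_{jk}=1$.

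The union of all the tubes is connected, and its convex hull is $\C^r$. By Bochner's theorem \cite[Theorem 2.5.10]{H}, a holomorphic function on a connected tube extends to its convex hull. This completes the proof.
\end{proof}

Combining Theorems \ref{thm:global} and \ref{thm:funct}, we obtain the following.

\begin{cor}\label{cor:poles}
The function
\[
\prod_{1\le i\le j\le n}(s_{ij}-1)\times\prod_{1\le i\le j<n}(s_{ij}-1)\,\zeta_F^S(2s_{ij})\times\tilde\xi_n^S(\us,\omega;\fc)
\]
is holomorphic on $\C^n$.
\end{cor}

\subsection{Application to the series $D_m(s,\omega_S)$}
For an integer $m\ge1$, Kim, Tsuzuki and Wakatsuki define
\[
D_m(s,\omega_S):=\frac{\zeta_F^S(2s-m+1)}{\zeta_F^S(s-\frac m2+\frac12)}\,\tilde\xi^S\Big(\big(s-\tfrac m2+\tfrac12,\tfrac m2\big),\omega_S\Big).
\]
They show that it is holomorphic at the nonpositive integers when $F$ is totally real and $m\ge4$ is even \cite[\S4.6]{KTW}.

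\begin{cor}\label{cor:Dm}
For every number field $F$ and every $m\ne2$, the function $(s-1)(s-\frac{m+1}2)\,D_m(s,\omega_S)$ is entire.
\end{cor}
\begin{proof}
Since $\cZ_1^S=\zeta_F^S(s_1)$, Theorem \ref{thm:global} shows that $D_m(s,\omega_S)$ is the value of $\cZ_2^S(\us,\omega_S;(1))$ at $\us=(s-\frac m2+\frac12,\frac m2)$. At this point $s_{11}-1=s-\frac{m+1}2$, $s_{12}-1=s-1$, and $s_{22}-1=\frac m2-1\ne0$. Apply Theorem \ref{thm:funct}.
\end{proof}

\end{document}
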